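\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gtwo}{\ensuremath{\mathrm{G}_2}}
\newcommand{\tC}{\mathrm{C}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\hs}{{\ast}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
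\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[A short construction of ALC $\mathrm{G}_2$--manifolds]{A short construction of complete $\mathrm{G}_2$--manifolds from asymptotically conical Calabi--Yau $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foscolo, Haskins and Nordstr\"om proved that a circle bundle $M$ over an asymptotically conical Calabi--Yau $3$-fold $(B,\omega_0,\Omega_0)$, with $c_1(M)\neq 0$ and $c_1(M)\cup[\omega_0]=0$, carries a family of complete ALC metrics with holonomy \gtwo\ which collapses to $B$ with bounded curvature. We give a short proof of this theorem in its full generality.

We regard invariant forms on $M$ as invariant forms on $S^1\times B$, acted on by a perturbed exterior derivative. The construction becomes a contraction argument for a single $2$-form, in which the only operator to be inverted is the Hodge Laplacian of $B$. The proof uses no eigenvalue estimate on the link of the cone and no weighted cohomology calculation.
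\end{abstract}

\maketitle

\section{Introduction}

The first complete metrics with holonomy \gtwo\ were the three highly symmetric examples of Bryant and Salamon \cite{BS}, and for almost thirty years few non-compact examples were added to the list. This changed with the work of Foscolo, Haskins and Nordstr\"om \cite{FHN}, who showed how to pass from an asymptotically conical (AC) Calabi--Yau $3$-fold to asymptotically locally conical (ALC) \gtwo--metrics on circle bundles over it. Their theorem produces infinitely many diffeomorphism types of examples, and families of arbitrarily large dimension. Its hypotheses are simple, but its proof depends on a long and delicate linear analysis. The purpose of this paper is to show that almost all of that analysis can be avoided.

Here is the statement, which is \cite[Theorem 1.1]{FHN} with a rate of convergence included in part (iii). Cohomology is taken with real coefficients, and $r\geq 1$ is a smooth function on $B$ equal at infinity to the radial coordinate of the cone.

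\begin{theorem}\label{thm:main}
Suppose that $(B,g_0,\omega_0,\Omega_0)$ is an AC Calabi--Yau $3$-fold of rate $\mu<0$, with asymptotic cone $(\tC(\Sigma),g_\tC,\omega_\tC,\Omega_\tC)$, and that $M\to B$ is a principal circle bundle satisfying
\[
c_1(M)\neq 0\in H^2(B),\qquad c_1(M)\cup[\omega_0]=0\in H^4(B).
\]
Then there are a connection $\theta$ on $M$, a number $\epsilon_0>0$ and $S^1$--invariant torsion-free \gtwo--structures $\varphi_\epsilon$ on $M$, for $0<\epsilon<\epsilon_0$, whose metrics $g_\epsilon$ are complete and satisfy the following.
\begin{enumerate}
\item The restricted holonomy group of $g_\epsilon$ is \gtwo.
\item Outside a compact set $(M,\theta)$ is the pull-back of a circle bundle with connection $\theta_\infty$ over $\Sigma$, and for every $k\geq 0$
\[
\bigl|\nabla^k\bigl(g_\epsilon-g_\tC-\epsilon^2\theta_\infty^2\bigr)\bigr|=O\bigl(r^{-\min\{1,-\mu\}-k}\bigr),
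\]
where norms and derivatives are those of $g_\tC+\epsilon^2\theta_\infty^2$. Thus $g_\epsilon$ is ALC.
\item For every $k\geq 0$ there is a constant $C_k$, independent of $\epsilon$, such that
\[
\bigl|\nabla^k\bigl(g_\epsilon-g_0-\epsilon^2\theta^2\bigr)\bigr|\leq C_k\,\epsilon\, r^{-1-k},
\]
where norms and derivatives are those of $g_0+\epsilon^2\theta^2$. In particular the difference tends to zero in every $C^{k,\alpha}$, and $(M,g_\epsilon)$ collapses to $(B,g_0)$ with bounded curvature as $\epsilon\to 0$.
\end{enumerate}
\end{theorem}

\subsubsection*{Earlier proofs}
In \cite{FHN} the torsion-free condition is reduced to the Apostolov--Salamon system \cite{AS} for an $\mathrm{SU}(3)$--structure, a function and a connection on $B$, and this system is solved by a power series in $\epsilon$. Inverting its linearisation takes up \cite[\S\S 4--7]{FHN}. It requires eigenvalue estimates on Sasaki--Einstein manifolds, the classification of homogeneous harmonic forms on the cone, the mapping properties of the Dirac operator, a description of the closed and coclosed forms on $B$ of various rates, and normal forms for exact $4$-forms. The holonomy is then determined using the $L^2$--cohomology of ALC manifolds.

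Foscolo \cite{Fos} used the Implicit Function Theorem in place of a power series in the analogous construction of $\mathrm{Spin}(7)$--metrics. Cavalleri \cite{Cav} did the same for $T^2$--bundles over Calabi--Yau $3$-folds, and in the last section of his paper he explains how this shortens the proof of Theorem \ref{thm:main}. This is the simplest earlier proof that we know. It removes the power series, but it still works with the reduced system and rests on the linear analysis of \cite{FHN}.

The proof below uses none of the ingredients just listed. Its analytic input is Schauder theory and the general fact that the Hodge Laplacian of an AC manifold is Fredholm at all weights outside some discrete set. We never need to know what that set is.

\subsubsection*{Perturbing the exterior derivative}
Let $\theta$ be a connection with curvature $\kappa$. Writing $e$ for $\epsilon\theta$ identifies invariant forms on $M$ with invariant forms on $S^1\times B$. Under this identification the exterior derivative of $M$ becomes
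\[
d_\epsilon=d+\epsilon\,\kappa\wedge\iota,
\]
where $\iota$ extracts the coefficient of $e$. Nothing else depends on $\epsilon$. We can therefore measure everything with the torsion-free product structure $\varphi_0=e\wedge\omega_0+\Real\Omega_0$, and look for a solution of the form
\[
\varphi_\epsilon=\varphi_0+\epsilon\rho+d_\epsilon\eta,\qquad d\rho=-\kappa\wedge\omega_0,\qquad \eta\in\Omega^2_{14}.
\]
Such a form is automatically closed. After gauge-fixing, the remaining equation is a small perturbation of $\Delta\eta=0$.

\subsubsection*{The cokernel of the Laplacian}
A seven-dimensional perturbation argument is considered in the introduction of \cite{FHN} and set aside, since it would call for analysis on ALC manifolds and since the torsion decays too slowly for Joyce's existence theorem. Neither difficulty arises here. The Laplacian we invert is that of $B$, and slow decay is an advantage: it forces the elements of the cokernel to decay quickly. They are then closed $2$-forms pulled back from $B$, and so they are $d_\epsilon$--closed for every $\epsilon$. By Stokes' Theorem they present no obstruction. This observation, Proposition \ref{prop:green}, is the key to the proof.

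\subsubsection*{The approximate solution}
For the same reason $\theta$ and $\rho$ need not solve the linearised problem on $B$. They only have to solve it to leading order at infinity, where there are explicit formulas. We obtain them from these formulas by a cut-off and the Poincar\'e Lemma. In particular we do not construct a Hermitian Yang--Mills connection on $B$, and we do not reprove the finer description of the solutions in terms of one given in \cite[Theorem 8.1]{FHN}.

\subsubsection*{Sources of the argument}
Correcting a closed \gtwo--structure by an exact form, and using the special form of its torsion to remove auxiliary terms afterwards, is Joyce's method \cite[\S 10.3]{Joyce}; see \cite{KL} for a version in weighted spaces. The restriction to potentials in $\Omega^2_{14}$ and the formula in Lemma \ref{lem:lin} (i) appear in Donaldson \cite{Don}, and the underlying identities in Bryant \cite{Bry}. The gauge-fixing is in the spirit of DeTurck's trick, as used by Bryant and Xu \cite{BX}. Rescaling the exterior derivative is the usual device in the study of adiabatic limits \cite{MM}. From \cite{FHN} we take the ansatz $\varphi_0+\epsilon\rho$, the behaviour of $\kappa$ and $\rho$ at infinity (which is also the asymptotic model of the recent paper \cite{FHN26}), the range of weights and the vanishing of decaying harmonic $1$-forms. We prove what we need of these facts, and no result of \cite{Cav,Fos,FHN,FHN26} is assumed.

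\subsection*{Organisation}
Section \ref{sec:g2} recalls standard \gtwo--identities and Section \ref{sec:inv} introduces $d_\epsilon$. Section \ref{sec:forms} contains the two linear results we need. The approximate solution is constructed in Section \ref{sec:approx} and corrected in Section \ref{sec:exist}, where Theorem \ref{thm:main} is proved. Appendix \ref{app} fixes our notation for weighted H\"older spaces and states the two analytic theorems that we quote.

\section{Preliminaries on $\mathrm{G}_2$--structures}\label{sec:g2}

We follow the conventions of \cite{Bry}. A \gtwo--structure on a $7$-manifold is a \emph{positive} $3$-form $\varphi$, that is, one which in a suitable coframe at each point equals
\[
e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\]
Positivity is an open condition. The form $\varphi$ determines a metric $g_\varphi$, an orientation and the $4$-form $\psi=\Theta(\varphi)=\hs_\varphi\varphi$. It is \emph{torsion-free} if $d\varphi=0=d\Theta(\varphi)$. In that case $\varphi$ is parallel and $g_\varphi$ is Ricci-flat. Note that $\hs^2=1$, and that $d^\ast=(-1)^p\hs d\hs$ on $p$-forms.

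\subsection{Decomposition of forms and torsion}
There are orthogonal splittings $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, with projections $\pi_\ell$, where
\begin{equation}\label{eq:types}
\begin{gathered}
\Lambda^2_7=\{v\hook\varphi\}=\{\beta : \beta\wedge\varphi=2\hs\beta\},\qquad
\Lambda^2_{14}=\{\beta : \beta\wedge\varphi=-\hs\beta\}=\{\beta : \beta\wedge\psi=0\},\\
\Lambda^3_1=\R\varphi,\qquad \Lambda^3_7=\{\hs(a\wedge\varphi) : a\in\Lambda^1\},\qquad
\Lambda^3_{27}=\{\xi : \xi\wedge\varphi=0=\xi\wedge\psi\}.
\end{gathered}
\end{equation}
Moreover $|v\hook\varphi|^2=3|v|^2$ and $\hs(\hs(a\wedge\varphi)\wedge\varphi)=-4a$. We use four standard facts.
\begin{itemize}
\item[(G1)] The derivative of $\Theta$ at $\varphi$ is $L=\hs\bigl(\frac43\pi_1+\pi_7-\pi_{27}\bigr)$ \cite[Proposition 10.3.5]{Joyce}.
\item[(G2)] If $d\varphi=0$ then $d\Theta(\varphi)\in\hs\Omega^2_{14}$ \cite[Proposition 1]{Bry}. Equivalently, $(v\hook\varphi)\wedge d\Theta(\varphi)=0$ for every tangent vector $v$.
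\item[(G3)] If $\varphi$ is torsion-free then $\Delta=dd^\ast+d^\ast d$ commutes with the \gtwo--equivariant linear maps between bundles of forms, and $\Delta=\nabla^\ast\nabla$ on $1$-forms \cite[\S 3.5]{Joyce}.
\item[(G4)] If $\varphi$ is torsion-free on a simply connected manifold, then the holonomy group of $g_\varphi$ is \gtwo\ unless there is a non-zero parallel $1$-form \cite[Lemma 1]{Bry87}.
\end{itemize}

\subsection{The linearised torsion}

\begin{lemma}\label{lem:lin}
Let $\varphi$ be torsion-free.
\begin{enumerate}
\item For $\eta\in\Omega^2_{14}$ we have $\hs\, dL d\eta=\Delta\eta-\frac32\pi_{14}dd^\ast\eta$.
\item For $\gamma\in\Omega^1$ we have $\frac32\, d^\ast\pi_{14}d\gamma=d^\ast d\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:types}, $\frac32\pi_{14}\beta=\beta-\frac12\hs(\beta\wedge\varphi)$ for every $2$-form $\beta$. This gives (ii), because $d\gamma\wedge\varphi$ is closed.

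For (i), differentiating $\eta\wedge\psi=0$ shows that $\pi_1d\eta=0$, and differentiating $\eta\wedge\varphi=-\hs\eta$ shows that $\hs(d\eta\wedge\varphi)=-d^\ast\eta$. Hence $\pi_7d\eta=\frac14\hs(d^\ast\eta\wedge\varphi)$, and by (G1)
\[
Ld\eta=-\hs d\eta+2\hs\pi_7d\eta=-\hs d\eta+\tfrac12\, d^\ast\eta\wedge\varphi.
\]
Therefore $\hs\, dLd\eta=d^\ast d\eta+\frac12\hs(dd^\ast\eta\wedge\varphi)=d^\ast d\eta+dd^\ast\eta-\frac32\pi_{14}dd^\ast\eta$.
\end{proof}

\section{Collapsed $S^1$--invariant $\mathrm{G}_2$--structures}\label{sec:inv}

In this section we describe the invariant forms on $M$ in a way that is uniform in the length of the fibres.

\begin{definition}\label{def:AC}
A \emph{Calabi--Yau structure} on a Riemannian $6$-manifold is a pair of parallel forms $(\omega,\Omega)$ given in a suitable orthonormal coframe $e^2,\dots,e^7$ at each point by
\[
\omega=e^{23}+e^{45}+e^{67},\qquad \Omega=(e^2+ie^3)\wedge(e^4+ie^5)\wedge(e^6+ie^7).
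\]
Let $\Sigma$ be a closed connected Riemannian $5$-manifold, and let $(\omega_\tC,\Omega_\tC)$ be a Calabi--Yau structure on the cone $\tC=\tC(\Sigma)=(0,\infty)\times\Sigma$ with metric $g_\tC=dr^2+r^2g_\Sigma$. A complete connected Calabi--Yau $3$-fold $(B,g_0,\omega_0,\Omega_0)$ is \emph{AC of rate $\mu<0$} if the complement of a relatively compact open set is identified with $\{r\geq R\}\subset\tC$ in such a way that, for all $k\geq0$,
\[
|\nabla^k(\omega_0-\omega_\tC)|+|\nabla^k(\Omega_0-\Omega_\tC)|=O(r^{\mu-k})
\]
with respect to $g_\tC$. The same estimates then hold for $g_0-g_\tC$.
\end{definition}

Let $E=\R e\oplus T^\ast B$, where $e$ is a formal generator. A section of $\Lambda^pE$ has the form $\beta+e\wedge\beta'$, with $\beta$ and $\beta'$ forms on $B$. We put $\iota(\beta+e\wedge\beta')=\beta'$, and call the section \emph{basic} if $\beta'=0$. Such sections can be read in two ways.

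\subsection{The product}
If $e=dt$, they are the invariant forms on $S^1\times B$. This manifold carries the torsion-free \gtwo--structure
\[
\varphi_0=e\wedge\omega_0+\Real\Omega_0,\qquad \psi_0=\Theta(\varphi_0)=\tfrac12\omega_0^2-e\wedge\Imag\Omega_0,
\]
with metric $g_0+e^2$. From now on norms and the symbols $d$, $\hs$, $d^\ast$, $\nabla$, $\Delta$, $\pi_\ell$, $L$ refer to this structure, unless we say otherwise. Note that $\Delta(\beta+e\wedge\beta')=\Delta\beta+e\wedge\Delta\beta'$, where on the right we have the Hodge Laplacian of $B$.

\subsection{The circle bundle}
Let $\theta$ be a connection on $M\to B$ with curvature $\kappa=d\theta$, and let $\epsilon>0$. If $e=\epsilon\theta$, the sections of $\Lambda^pE$ are the invariant $p$-forms on $M$. The metric $g_0+e^2$ becomes $\bar g_\epsilon=g_0+\epsilon^2\theta^2$, and the exterior derivative of $M$ becomes
\begin{equation}\label{eq:deps}
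d_\epsilon\xi=d\xi+\epsilon\,\kappa\wedge\iota\xi.
\end{equation}
In particular $d_\epsilon^2=0$. Positivity and the maps $\varphi\mapsto\Theta(\varphi)$ and $\varphi\mapsto g_\varphi$ are pointwise and $\mathrm{GL}(7,\R)$--equivariant, so they are the same in both readings. An invariant torsion-free \gtwo--structure on $M$ is therefore a positive section $\varphi$ of $\Lambda^3E$ such that
\begin{equation}\label{eq:tf}
d_\epsilon\varphi=0,\qquad d_\epsilon\Theta(\varphi)=0.
\end{equation}

We will also need to compare covariant derivatives. In an invariant orthonormal coframe $(e,e^2,\dots,e^7)$ the structure equations of $\bar g_\epsilon$ are those of $g_0$ together with $de=\epsilon\kappa$. Hence on invariant tensors the Levi-Civita connection $\bar\nabla$ of $\bar g_\epsilon$ is $\nabla$ plus a constant-coefficient contraction with $\epsilon\kappa$. If $\kappa\in C^\infty_{-2}$ it follows that
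\begin{equation}\label{eq:LC}
|\bar\nabla^kS|\leq C_k\|S\|_{C^k_\lambda}\,r^{\lambda-k},\qquad |\Rm(\bar g_\epsilon)|\leq Cr^{-2}
\end{equation}
for every invariant tensor $S$, with constants independent of $\epsilon\in(0,1]$. The same holds on the end with $g_\tC$ in place of $g_0$.

\section{Differential forms on AC Calabi--Yau $3$-folds}\label{sec:forms}

We now prove the two linear results on which the construction rests. For the rest of the paper we fix $\alpha\in(0,1)$ and a weight $\nu$ such that
\begin{equation}\label{eq:nu}
\max\{-2,\mu-1\}<\nu<-1,\qquad \nu,\ \nu+1\notin\mathcal D,
\end{equation}
where $\mathcal D$ is the discrete set of Theorem \ref{thm:fredholm}.

\begin{lemma}\label{lem:1forms}
A harmonic section of $E$ that tends to zero at infinity vanishes. Moreover there is a constant $C$ such that every section $\gamma\in C^{2,\alpha}_\nu$ of $E$ satisfies
\[
\|\gamma\|_{C^{2,\alpha}_\nu}\leq C\|\Delta\gamma\|_{C^{0,\alpha}_{\nu-2}}.
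\]
\end{lemma}

\begin{proof}
If $\Delta\gamma=0$ then $\Delta|\gamma|^2=-2|\nabla\gamma|^2$ by (G3), so the first claim follows from the maximum principle. Thus $\Delta\colon C^{2,\alpha}_\nu\to C^{0,\alpha}_{\nu-2}$ is injective on sections of $E$. Its image is closed by Theorem \ref{thm:fredholm}, which gives the estimate.
\end{proof}

\begin{prop}\label{prop:green}
There is a bounded linear map
\[
G\colon C^{1,\alpha}_\nu(\Lambda^4E)\times C^{0,\alpha}_{\nu-1}(\Lambda^5T^\ast B)\longrightarrow C^{2,\alpha}_{\nu+1}(\Lambda^2_{14}E)
\]
such that $\Delta G(\cA,\cB)=\pi_{14}\hs(d\cA+\cB)$.
\end{prop}

\begin{proof}
Consider the Fredholm operator $\Delta\colon C^{2,\alpha}_{\nu+1}\to C^{0,\alpha}_{\nu-1}$ on sections of $\Lambda^2E$. It has a bounded right inverse defined on its image, and it commutes with $\pi_{14}$. So it is enough to show that $\hs(d\cA+\cB)$ lies in the image. By Theorem \ref{thm:fredholm} this means that, for a certain $\delta>0$,
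\[
\int_{S^1\times B}\sigma\wedge(d\cA+\cB)=0
\]
for every harmonic section $\sigma\in C^\infty_{-5-\nu-\delta}$ of $\Lambda^2E$.

Since $\nu>-2$ we have $\sigma\in C^\infty_{-3}$. The $1$-form $\iota\sigma$ is harmonic and decays, so it vanishes by Lemma \ref{lem:1forms}. Hence $\sigma\wedge\cB$ is a basic $7$-form, and is zero. Next, integrate $\langle\Delta\sigma,\sigma\rangle=0$ by parts over $\{r\leq\ell\}$. The boundary has volume $O(\ell^5)$, so the boundary term is $O(\ell^{-3-4+5})$ and we conclude that $d\sigma=0$. Thus $\sigma\wedge d\cA=d(\sigma\wedge\cA)$, and this has integral zero because $\sigma\wedge\cA=O(r^{-5-\delta})$.
\end{proof}

\section{Approximate solutions}\label{sec:approx}

In this section we construct $\theta$ and $\rho$. We start on the cone, where we write $\varphi_\tC$, $\psi_\tC$ and $L_\tC$ for the analogues of $\varphi_0$, $\psi_0$ and $L$. Forms on $\Sigma$ are identified with their pull-backs to $\tC$, and $\Sigma$ is oriented so that $dr\wedge\mathrm{vol}_\Sigma$ is positive.

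\begin{lemma}\label{lem:cone}
Let $\tau$ be a harmonic $2$-form on $\Sigma$ and put $\rho_\tC=\frac12r^2\hs_\Sigma\tau$. Then
\[
\tau\wedge\Omega_\tC=0,\qquad d\rho_\tC=-\tau\wedge\omega_\tC,\qquad L_\tC\rho_\tC=\tfrac14\,d(r^2e\wedge\tau).
\]
\end{lemma}

\begin{proof}
In this proof $\hs$ is the Hodge star of $S^1\times\tC$ and $\star$ is that of $\tC$. For a $p$-form $\beta$ on $\Sigma$ we have $\hs\beta=(-1)^pe\wedge{\star}\beta$ and ${\star}\beta=(-1)^pr^{5-2p}dr\wedge\hs_\Sigma\beta$. In particular
\begin{equation}\label{eq:stars}
{\star}\tau=r\,dr\wedge\hs_\Sigma\tau=d\rho_\tC,\qquad \hs\rho_\tC=\tfrac12\,e\wedge r\,dr\wedge\tau=-\tfrac14\,d(r^2e\wedge\tau).
\end{equation}

Thus $\tau$ is closed and coclosed on $\tC$, and by (G3) the $1$-form $s=\hs(\tau\wedge\psi_\tC)$ satisfies $\nabla^\ast\nabla s=0$. Since $r^2\tau$ is parallel along the rays of the cone, $|s|^2=r^{-4}f$ for a function $f$ on $\Sigma$. The function $r^{-4}$ is harmonic on $\tC$, so
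\[
-2|\nabla s|^2=\Delta(r^{-4}f)=r^{-6}\Delta_\Sigma f.
\]
Integration over $\Sigma$ shows that $s$ is parallel. Hence $r^{-4}f$ is constant, and $s=0$.

We have shown that $\tau\wedge\psi_\tC=0$, and so $\tau\wedge\varphi_\tC=-\hs\tau$ by \eqref{eq:types}. Separating the basic terms from those containing $e$ gives
\[
\tau\wedge\omega_\tC^2=0,\qquad \tau\wedge\Omega_\tC=0,\qquad \tau\wedge\omega_\tC=-{\star}\tau.
\]
With \eqref{eq:stars} this proves the first two claims. For the third let $Z=r\partial_r$. Since $Z\hook\tau=0$,
\[
\rho_\tC=\tfrac12Z\hook{\star}\tau=-\tfrac12\,\tau\wedge(Z\hook\omega_\tC).
\]
Therefore $\rho_\tC\wedge\Omega_\tC=0$ and $\rho_\tC\wedge\omega_\tC=-\frac14Z\hook(\tau\wedge\omega_\tC^2)=0$. So $\rho_\tC\in\Lambda^3_{27}$ and $L_\tC\rho_\tC=-\hs\rho_\tC$ by (G1), and the claim follows from \eqref{eq:stars}.
\end{proof}

\begin{prop}\label{prop:approx}
If $c_1(M)\cup[\omega_0]=0$, then there are a connection $\theta$ on $M$ with curvature $\kappa$, a $3$-form $\rho$ on $B$ and a section $q$ of $\Lambda^4E$ such that:
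\begin{enumerate}
\item outside a compact set $(M,\theta)$ is pulled back from $\Sigma$;
\item $\kappa\in C^\infty_{-2}$ and $\kappa\wedge\Imag\Omega_0\in C^\infty_{\nu-1}$;
\item $\rho\in C^\infty_{-1}$ and $d\rho=-\kappa\wedge\omega_0$;
\item $q\in C^\infty_\nu$ and $dL\rho=dq$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi$ be a cut-off function supported in $\{r>R\}$ and equal to $1$ for large $r$. Every form $\zeta$ on $\{r\geq R\}$ satisfies the homotopy formula
\begin{equation}\label{eq:homotopy}
\zeta=\zeta|_\Sigma+I\,d\zeta+d\,I\zeta,\qquad I\zeta=\int_R^r(\partial_r\hook\zeta)\,dr,
\end{equation}
where $\zeta|_\Sigma$ is the restriction of $\zeta$ to $\{r=R\}$, regarded as a form on $\Sigma$.

Take any connection $\theta'$. By \eqref{eq:homotopy} and Hodge theory on $\Sigma$, on the end we have $d\theta'=\tau+da$ with $\tau$ a harmonic $2$-form on $\Sigma$. Put $\theta=\theta'-\chi a$, so that $\kappa=\tau$ for large $r$. There $\partial_r\hook\kappa=0$, so the horizontal lift of $\partial_r$ preserves $\theta$, and its flow gives (i). By Lemma \ref{lem:cone}, $\kappa\wedge\Imag\Omega_0=\tau\wedge\Imag(\Omega_0-\Omega_\tC)$ for large $r$. Since $\mu-2<\nu-1$, this proves (ii).

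The $4$-form $\beta=-\kappa\wedge\omega_0-d(\chi\rho_\tC)$ is exact by hypothesis, say $\beta=d\zeta$. For large $r$ it equals $-\tau\wedge(\omega_0-\omega_\tC)$, so $\beta\in C^\infty_{\nu-1}$. The form $\zeta'=\zeta-d(\chi I\zeta)$ is another primitive of $\beta$, and it equals $\zeta|_\Sigma+I\beta$ for large $r$. We claim that $\zeta'\in C^\infty_\nu$. In coordinates $x^i$ on $\Sigma$, a $p$-form lies in $C^\infty_\lambda$ exactly when its coefficients in the coframe $(dr/r,dx^i)$, and all their derivatives along $r\partial_r$ and $\partial_{x^i}$, are $O(r^{\lambda+p})$. For $\beta$ this bound is $O(r^{\nu+3})$. As $\nu+3>0$, the same bound holds for the $3$-forms $I\beta$ and $\zeta|_\Sigma$, which proves the claim. Then $\rho=\chi\rho_\tC+\zeta'$ satisfies (iii).

Finally put $q=L\rho-\frac14d(\chi r^2e\wedge\tau)$, so that $dq=dL\rho$. By Lemma \ref{lem:cone}, $q=(L-L_\tC)\rho_\tC+L\zeta'$ for large $r$. Since $\varphi_0-\varphi_\tC$ has rate $\mu$, so does $L-L_\tC$. As $\mu-1<\nu$, we obtain $q\in C^\infty_\nu$.
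\end{proof}

\section{Existence of collapsed torsion-free $\mathrm{G}_2$--structures}\label{sec:exist}

Fix $\theta$, $\kappa$, $\rho$ and $q$ as in Proposition \ref{prop:approx}. Constants $C$ and $C_k$ may change from line to line, but never depend on $\epsilon\in(0,1]$.

\begin{theorem}\label{thm:exist}
There is $\epsilon_0>0$ such that for each $\epsilon\in(0,\epsilon_0)$ there is a smooth section $\eta$ of $\Lambda^2_{14}E$ for which
\[
\varphi_\epsilon=\varphi_0+\epsilon\rho+d_\epsilon\eta
\]
is a positive solution of \eqref{eq:tf}. Moreover $\|\eta\|_{C^{k,\alpha}_{\nu+1}}\leq C_k\,\epsilon$ for every $k\geq 0$.
\end{theorem}

We first show that this implies the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Setting $e=\epsilon\theta$ makes $\varphi_\epsilon$ an invariant torsion-free \gtwo--structure on $M$. Since $\nu<-1$, the difference $\varphi_\epsilon-\varphi_0$ is $O(\epsilon)$ in every $C^{k,\alpha}_{-1}$. By \eqref{eq:comp} so is $g_\epsilon-\bar g_\epsilon$. The estimate in (iii) now follows from \eqref{eq:LC}. Together with the curvature bound in \eqref{eq:LC} it shows, after decreasing $\epsilon_0$, that $g_\epsilon$ is complete and that
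\begin{equation}\label{eq:curv}
|\Rm(g_\epsilon)|\leq Cr^{-2}.
\end{equation}
The metrics $g_\epsilon$ and $\bar g_\epsilon$ are $(1+C\epsilon)$--bi-Lipschitz and the fibres of $\bar g_\epsilon$ have length $2\pi\epsilon$, so $(M,g_\epsilon)$ converges to $(B,g_0)$ in the pointed Gromov--Hausdorff sense. This proves (iii).

On the end $g_\epsilon-g_\tC-\epsilon^2\theta_\infty^2=(g_\epsilon-\bar g_\epsilon)+(g_0-g_\tC)$, and the two terms lie in $C^\infty_{-1}$ and $C^\infty_\mu$ respectively. So (ii) follows from Proposition \ref{prop:approx} (i) and \eqref{eq:LC} on the cone.

For (i) we first show that $\pi_1(M)$ is finite. A complete manifold with non-negative Ricci curvature and Euclidean volume growth has finite fundamental group \cite{And,Li}, and this applies to $B$. The pull-back of $\kappa$ to the universal cover of $B$ is not exact, since otherwise we could average a primitive and find $c_1(M)=0$. By the Hurewicz Theorem, $c_1(M)$ is therefore non-zero on $\pi_2(B)$. In the exact sequence
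\[
\pi_2(B)\longrightarrow\pi_1(S^1)\longrightarrow\pi_1(M)\longrightarrow\pi_1(B)
\]
the first map is evaluation of $\pm c_1(M)$, so $\pi_1(M)$ is finite.

The universal cover $\widetilde M$ is thus a finite cover of $M$. Its volume growth is of order at most $6$, and its curvature tends to zero at infinity by \eqref{eq:curv}. If its holonomy were not \gtwo, then by (G4) and the de Rham Theorem it would be a Riemannian product $\R\times N$. The norm of the curvature is constant along each line $\R\times\{x\}$, so it would vanish identically. Then $\widetilde M$ would be Euclidean $\R^7$, which contradicts the volume growth.
\end{proof}

It remains to prove Theorem \ref{thm:exist}. We solve a gauge-fixed equation, prove that the solution is smooth, and then show that the gauge-fixing term vanishes.

\subsection{The gauge-fixed equation}
For small $\xi\in\Lambda^3E$ define $Q$ by
\[
\Theta(\varphi_0+\xi)=\psi_0+L\xi+Q(\xi).
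\]
Then $Q$ is smooth and \gtwo--equivariant, with $Q(0)=0$ and $DQ(0)=0$. Apply \eqref{eq:comp} to $DQ$ and integrate along the segment from $\xi'$ to $\xi$. We find that, for $\xi$ and $\xi'$ in a small ball in $C^{1,\alpha}_{-1}$,
\begin{equation}\label{eq:quad}
\|Q(\xi)-Q(\xi')\|_{C^{1,\alpha}_{-2}}\leq C\bigl(\|\xi\|_{C^{1,\alpha}_{-1}}+\|\xi'\|_{C^{1,\alpha}_{-1}}\bigr)\|\xi-\xi'\|_{C^{1,\alpha}_{-1}}.
\end{equation}

Given a section $\eta$ of $\Lambda^2_{14}E$, write $\|\eta\|$ for its $C^{2,\alpha}_{\nu+1}$--norm and set
\[
\xi=\epsilon\rho+d_\epsilon\eta=d\eta+\epsilon(\rho+\kappa\wedge\iota\eta),\qquad \varphi=\varphi_0+\xi.
\]
Then $\|\xi\|_{C^{1,\alpha}_{-1}}\leq C(\epsilon+\|\eta\|)$, so $\varphi$ is positive when $\epsilon$ and $\|\eta\|$ are small. The first equation of \eqref{eq:tf} holds for every $\eta$, because $d_\epsilon\varphi=\epsilon(\kappa\wedge\omega_0+d\rho)=0$. As for the second, \eqref{eq:deps} and Proposition \ref{prop:approx} (iv) give
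\begin{equation}\label{eq:expand}
d_\epsilon\Theta(\varphi)=dLd\eta+d\cA(\eta)+\cB(\eta),
\end{equation}
where
\begin{align*}
\cA(\eta)&=\epsilon q+\epsilon L(\kappa\wedge\iota\eta)+Q(\xi),\\
\cB(\eta)&=\epsilon\,\kappa\wedge\iota\Theta(\varphi)=-\epsilon\,\kappa\wedge\Imag\Omega_0+\epsilon\,\kappa\wedge\iota\bigl(L\xi+Q(\xi)\bigr).
\end{align*}
The form $\cB(\eta)$ is basic. By Proposition \ref{prop:approx} and \eqref{eq:quad}, and because $\nu>-2$, we have $\cA(\eta)\in C^{1,\alpha}_\nu$ and $\cB(\eta)\in C^{0,\alpha}_{\nu-1}$. So Proposition \ref{prop:green} allows us to define
\[
\cN(\eta)=-G\bigl(\cA(\eta),\cB(\eta)\bigr).
\]
The same estimates provide a constant $C_0$ such that, for all sufficiently small $s>0$,
\[
\|\cN(0)\|\leq C_0\,\epsilon,\qquad \|\cN(\eta)-\cN(\eta')\|\leq C_0\,s\,\|\eta-\eta'\|
\qquad\text{whenever }\epsilon,\|\eta\|,\|\eta'\|\leq s.
\]
Fix such an $s$ with $C_0s\leq\frac12$. If $\epsilon\leq s$ and $2C_0\epsilon\leq s$, then $\cN$ is a contraction of the closed ball of radius $s$. Its fixed point $\eta$ satisfies
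\begin{equation}\label{eq:gf}
\Delta\eta+\pi_{14}\hs\bigl(d\cA(\eta)+\cB(\eta)\bigr)=0,\qquad \|\eta\|\leq 2C_0\,\epsilon.
\end{equation}

\subsection{Regularity}
Since $Q$ is equivariant and $\varphi_0$ is parallel, $dQ(\xi)=\sum_ie^i\wedge DQ(\xi)\nabla_i\xi$ in a local orthonormal frame of $B$. Hence \eqref{eq:gf} can be written as
\begin{equation}\label{eq:linear}
\Delta\eta+\pi_{14}\hs\sum_ie^i\wedge DQ(\xi)\nabla_id\eta=-\epsilon\,\pi_{14}\hs f,
\end{equation}
where
\[
f=dq+dL(\kappa\wedge\iota\eta)+\sum_ie^i\wedge DQ(\xi)\nabla_i(\rho+\kappa\wedge\iota\eta)+\kappa\wedge\iota\Theta(\varphi)
\]
involves $\eta$ and $\nabla\eta$ only. We regard \eqref{eq:linear} as a linear equation $\Delta\eta+a\cdot\nabla^2\eta=-\epsilon\,\pi_{14}\hs f$. Here $|a|\leq C|\xi|\leq C\epsilon$, so after decreasing $\epsilon_0$ once, independently of $k$, we may apply Theorem \ref{thm:schauder}.

Suppose that $\|\eta\|_{C^{k+1,\alpha}_{\nu+1}}\leq C_{k+1}\epsilon$ for some $k\geq1$; for $k=1$ this is \eqref{eq:gf}. Then $\xi$ and $DQ(\xi)$ are bounded in $C^{k,\alpha}_{-1}$. It follows that $a$ is bounded in $C^{k,\alpha}_0$ and $f$ is bounded in $C^{k,\alpha}_{\nu-1}$, uniformly in $\epsilon$. Theorem \ref{thm:schauder} gives $\|\eta\|_{C^{k+2,\alpha}_{\nu+1}}\leq C_{k+2}\epsilon$. By induction $\eta$ is smooth and satisfies all the estimates of Theorem \ref{thm:exist}.

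\subsection{Vanishing of the torsion}
Put
\[
T=\hs\,d_\epsilon\Theta(\varphi)\in C^\infty_{\nu-1},\qquad \gamma=d^\ast\eta\in C^\infty_\nu,
\]
and write $\|T\|$ for the $C^{1,\alpha}_{\nu-1}$--norm of $T$. We must show that $T=0$. By \eqref{eq:expand}, \eqref{eq:gf} and Lemma \ref{lem:lin} (i),
\begin{equation}\label{eq:T14}
\pi_{14}T=-\tfrac32\,\pi_{14}d\gamma.
\end{equation}

There are two further constraints on $T$. First, $\varphi$ is a closed \gtwo--structure on $M$, so (G2) says that $\langle T,v\hook\varphi\rangle=0$ for all $v\in E^\ast$. If $v_1,\dots,v_7$ is an orthonormal frame of $E^\ast$, then
\[
\pi_7T=\tfrac13\sum_j\langle T,v_j\hook\varphi_0\rangle\,v_j\hook\varphi_0=-\tfrac13\sum_j\langle T,v_j\hook\xi\rangle\,v_j\hook\varphi_0.
\]
Second, $d_\epsilon\hs T=0$, so $d^\ast T=-\epsilon\,\hs(\kappa\wedge\iota\hs T)$. Since $\xi=O(\epsilon)$ in $C^{1,\alpha}_0$ and $\kappa\in C^\infty_{-2}$, we conclude that
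\begin{equation}\label{eq:small}
\|\pi_7T\|_{C^{1,\alpha}_{\nu-1}}+\|d^\ast T\|_{C^{0,\alpha}_{\nu-2}}\leq C\epsilon\|T\|.
\end{equation}

Now $d^\ast\gamma=0$, so Lemma \ref{lem:lin} (ii) and \eqref{eq:T14} give
\[
\Delta\gamma=\tfrac32\,d^\ast\pi_{14}d\gamma=d^\ast\pi_7T-d^\ast T.
\]
By Lemma \ref{lem:1forms} and \eqref{eq:small}, $\|\gamma\|_{C^{2,\alpha}_\nu}\leq C\epsilon\|T\|$. Using \eqref{eq:T14} and \eqref{eq:small} once more,
\[
\|T\|\leq\|\pi_7T\|_{C^{1,\alpha}_{\nu-1}}+C\|\gamma\|_{C^{2,\alpha}_\nu}\leq C\epsilon\|T\|.
\]
Hence $T=0$ when $\epsilon$ is small. This completes the proof of Theorem \ref{thm:exist}.\qed

\begin{remark*}
The condition $c_1(M)\cup[\omega_0]=0$ was used only to find the primitive $\zeta$ in Proposition \ref{prop:approx}, and the condition $c_1(M)\neq0$ only to show that $\pi_1(M)$ is finite. At no point did we need $B$ to be simply connected or the cone to be non-flat.
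\end{remark*}

\appendix

\section{Analysis on asymptotically conical manifolds}\label{app}

Let $B$ be as in Definition \ref{def:AC}, and let $u$ be a section of a tensor bundle built from $E$. For $\lambda\in\R$ set
\[
\|u\|_{C^k_\lambda}=\sum_{j=0}^k\sup r^{j-\lambda}|\nabla^ju|,\qquad
\|u\|_{C^{k,\alpha}_\lambda}=\|u\|_{C^k_\lambda}+\sup_{x,y}\,r(x)^{k+\alpha-\lambda}\frac{|\nabla^ku(x)-\nabla^ku(y)|}{\operatorname{dist}(x,y)^\alpha}.
\]
The last supremum is over pairs with $0<\operatorname{dist}(x,y)<c\,r(x)$, for a small fixed $c>0$, and fibres are compared by parallel transport. The Banach space $C^{k,\alpha}_\lambda$ consists of all sections of finite norm, and $C^\infty_\lambda=\bigcap_kC^k_\lambda$. On the end, $g_0$ and $g_\tC$ define equivalent norms.

The inclusions $C^{k,\alpha}_\lambda\subset C^{k,\alpha}_{\lambda'}$ for $\lambda\leq\lambda'$, the products $C^{k,\alpha}_\lambda\times C^{k,\alpha}_{\lambda'}\to C^{k,\alpha}_{\lambda+\lambda'}$ and the maps $\nabla\colon C^{k+1,\alpha}_\lambda\to C^{k,\alpha}_{\lambda-1}$ are bounded. Let $F$ be a smooth \gtwo--equivariant tensor-valued function on a closed ball about $0$ in $\Lambda^3(\R^7)^\ast$, with $F(0)=0$. By the chain rule, every section $\xi$ of $\Lambda^3E$ with values in this ball satisfies
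\begin{equation}\label{eq:comp}
\|F(\xi)\|_{C^{k,\alpha}_{-1}}\leq C\|\xi\|_{C^{k,\alpha}_{-1}},
\end{equation}
where $C$ depends on $F$, on $k$ and on an upper bound for $\|\xi\|_{C^{k,\alpha}_{-1}}$.

The first theorem we quote is the Lockhart--McOwen theorem \cite{LM} in its H\"older form \cite{MP}, \cite[Chapters 4 and 6]{Mar}. It holds on every AC Riemannian $6$-manifold.

\begin{theorem}\label{thm:fredholm}
There is a discrete set $\mathcal D\subset\R$ such that for $\lambda\notin\mathcal D$ the Hodge Laplacian $\Delta\colon C^{2,\alpha}_\lambda\to C^{0,\alpha}_{\lambda-2}$ on differential forms on $B$ is Fredholm. For all sufficiently small $\delta>0$ its image consists of those $f$ such that $\int_B\langle f,\sigma\rangle=0$ for every $\sigma\in C^\infty_{-4-\lambda-\delta}$ with $\Delta\sigma=0$.
\end{theorem}

The freedom to insert $\delta$ expresses the fact that the kernel of $\Delta$ is locally constant in the weight away from the exceptional weights. The theorem applies to sections of $\Lambda^pE=\Lambda^pT^\ast B\oplus\Lambda^{p-1}T^\ast B$, on which $\Delta$ acts diagonally.

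The second theorem is interior Schauder regularity for elliptic systems \cite[Chapter 6]{Mor}, applied on balls of radius $c\,r(x)$ rescaled to unit size.

\begin{theorem}\label{thm:schauder}
There is $c_0>0$, independent of $k$, with the following property. Let $P=\Delta+a\cdot\nabla^2$ act on sections of $\Lambda^2_{14}E$, where $a\in C^{k,\alpha}_0$ and $|a|\leq c_0$. If $u\in C^{2,\alpha}_\lambda$ and $Pu\in C^{k,\alpha}_{\lambda-2}$, then $u\in C^{k+2,\alpha}_\lambda$ and
\[
\|u\|_{C^{k+2,\alpha}_\lambda}\leq C\bigl(\|Pu\|_{C^{k,\alpha}_{\lambda-2}}+\|u\|_{C^0_\lambda}\bigr),
\]
where $C$ depends on $a$ only through an upper bound for $\|a\|_{C^{k,\alpha}_0}$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{And}
M.~T. Anderson, \emph{On the topology of complete manifolds of non-negative Ricci curvature}, Topology \textbf{29} (1990), 41--55.

\bibitem{AS}
V.~Apostolov and S.~Salamon, \emph{K\"ahler reduction of metrics with holonomy $G_2$}, Comm. Math. Phys. \textbf{246} (2004), 43--61.

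\bibitem{Bry87}
R.~L. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. (2) \textbf{126} (1987), 525--576.

\bibitem{Bry}
R.~L. Bryant, \emph{Some remarks on $G_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109, arXiv:math/0305124.

\bibitem{BS}
R.~L. Bryant and S.~M. Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. \textbf{58} (1989), 829--850.

\bibitem{BX}
R.~L. Bryant and F.~Xu, \emph{Laplacian flow for closed $G_2$-structures: short time behavior}, 2011, arXiv:1101.2004.

\bibitem{Cav}
N.~Cavalleri, \emph{Complete non-compact $\mathrm{Spin}(7)$-manifolds from $T^2$-bundles over AC Calabi Yau manifolds}, 2024, arXiv:2407.19486.

\bibitem{Don}
S.~Donaldson, \emph{An elliptic boundary value problem for $G_2$ structures}, Ann. Inst. Fourier \textbf{68} (2018), 2783--2809, arXiv:1801.01806.

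\bibitem{Fos}
L.~Foscolo, \emph{Complete non-compact $\mathrm{Spin}(7)$ manifolds from self-dual Einstein $4$-orbifolds}, Geom. Topol. \textbf{25} (2021), 339--408, arXiv:1901.04074.

\bibitem{FHN}
L.~Foscolo, M.~Haskins and J.~Nordstr\"om, \emph{Complete non-compact $G_2$-manifolds from asymptotically conical Calabi--Yau $3$-folds}, Duke Math. J. \textbf{170} (2021), 3323--3416, arXiv:1709.04904.

\bibitem{FHN26}
L.~Foscolo, M.~Haskins and J.~Nordstr\"om, \emph{Complete noncompact $G_2$-manifolds with ALC asymptotics}, 2026, arXiv:2604.14704.

\bibitem{Joyce}
D.~Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, Oxford, 2000.

\bibitem{KL}
S.~Karigiannis and J.~D. Lotay, \emph{Deformation theory of $G_2$ conifolds}, Comm. Anal. Geom. \textbf{28} (2020), 1057--1210, arXiv:1212.6457.

\bibitem{Li}
P.~Li, \emph{Large time behavior of the heat equation on complete manifolds with non-negative Ricci curvature}, Ann. of Math. (2) \textbf{124} (1986), 1--21.

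\bibitem{LM}
R.~B. Lockhart and R.~C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 409--447.

\bibitem{Mar}
S.~P. Marshall, \emph{Deformations of special Lagrangian submanifolds}, D.Phil. thesis, University of Oxford, 2002.

\bibitem{MP}
V.~G. Maz'ya and B.~A. Plamenevski\u{\i}, \emph{Estimates in $L_p$ and in H\"older classes and the Miranda--Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary}, Math. Nachr. \textbf{81} (1978), 25--82.

\bibitem{MM}
R.~Mazzeo and R.~B. Melrose, \emph{The adiabatic limit, Hodge cohomology and Leray's spectral sequence for a fibration}, J. Differential Geom. \textbf{31} (1990), 185--213.

\bibitem{Mor}
C.~B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, New York, 1966.

\end{thebibliography}

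\end{document}
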